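\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rep}{\mathcal{R}\mathit{ep}}

\begin{document}
\title{Twisted group algebras and soft autoequivalences of Drinfeld centres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Davydov's description of the soft braided tensor autoequivalences of the Drinfeld centre of a finite group $G$.
We apply the autoequivalence to one explicit algebra and reduce the result modulo a maximal ideal of a central subalgebra.
The quotient is a twisted group algebra, from which one reads off both the automorphism of $G$ and the 2-cocycle defining the autoequivalence.
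The only prerequisites are linear algebra and the character theory of finite groups.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives an elementary proof of a theorem of Davydov about those symmetries of the Drinfeld centre $\Z(G)$ of a finite group $G$ which cannot be seen on objects.

A braided tensor autoequivalence is {\em soft} when its underlying linear functor is isomorphic to the identity.
Such autoequivalences were used in \cite{da} to produce distinct conformal field theories sharing their chiral algebras and their modular invariant.
The main result there, \cite[Theorem 2.12]{da}, identifies the group $Aut^1_{br}(\Z(G))$ of their classes with a subgroup of $Out(G)\ltimes H^2(G,k^*)$ cut out by an equation on double class functions.
It was noted afterwards \cite[Remark 2.10]{da2} that the equation can be solved:
$$Aut^1_{br}(\Z(G))\ \simeq\ Out_{2-cl}(G)\ltimes B(G)\ .$$
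Here $Out_{2-cl}(G)$ is the group of outer automorphisms fixing the conjugacy class of every commuting pair, and $B(G)$ is the Bogomolov multiplier.

The substance of the theorem is that a soft autoequivalence comes from a unique element of $Out(G)\ltimes H^2(G,k^*)$.
For this \cite{da} quotes Nikshych and Riepel \cite[Corollary 6.9]{nr}.
Their proof combines Deligne's theorem on fibre functors, the isomorphism between the Brauer--Picard group and the group of braided autoequivalences of the centre \cite{eno}, the description of the image of the Picard group under that isomorphism \cite{dn}, and the computation of the Picard group of $\Rep(G)$ \cite{gr}.

The shortest alternative known to us, and the work closest to ours, is due to Bontea and Nikshych \cite[Proposition 3.5]{bn} and Marshall and Nikshych \cite[Theorem 3.3]{mn}; see also \cite[Section 4.4.10]{dgno}.
To apply it one first shows that the autoequivalence $F$ fixes the function algebra $A=k(G)$ up to an isomorphism of algebras.
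One then lets $F$ act on the tensor category of $A$-modules in $\Z(G)$, identifies that category with graded vector spaces, and recovers $\Z(G)$ as its monoidal centre.
The uniqueness statement \cite[Proposition 3.1]{mn} is again derived from \cite{eno}.

Our argument consists of three isomorphisms.
For an algebra $R=\bigoplus_g R^g$ write $R\odot V=\bigoplus_g R^g\ot V_g$.
There is an explicit algebra $H$ in $\Z(G)$, containing $A$ in its centre, such that
$$A\ot V\ \simeq\ H\odot V\ .$$
On the right the $V_g$ are mere multiplicity spaces, so applying $F$ gives
$$F(A)\ot F(V)\ \simeq\ F(H)\odot V\ .$$
Reducing modulo any maximal ideal $\m$ of $F(A)$ leaves
$$F(V)\ \simeq\ R\odot V,\qquad R=F(H)/\m F(H)\ .$$
The algebra $R$ has to be a twisted group algebra, and the last line is the required formula for $F$.
We never need to identify the algebra $F(A)$, to form a tensor category of modules, or to take a monoidal centre.
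Uniqueness is a calculation of a few lines.
None of the results cited above is used.

The ingredients have classical sources.
The algebra $H$ is the dual of the quantum double of \cite{dpr}, and the first isomorphism is a form of the tensor identity for induced representations.
Studying a tensor functor through its value on such an algebra is the method of Ulbrich \cite{ul} and Schauenburg \cite{sch}.
It is sketched for $\Rep(G)$ in \cite[Remark 2.8]{da} and applied to the double in \cite{lp}.
Choosing a maximal ideal is the usual way of trivialising the torsor attached to a fibre functor \cite[Section 3]{dm}.
The point here is that the same choice, made for $H$ rather than for $A$ alone, produces the automorphism and the cocycle at once.

Section \ref{tga} constructs the autoequivalences $F_{\phi,\gamma}$ and proves uniqueness.
Section \ref{red} contains the argument just outlined, and the theorem is deduced in section \ref{soft}.
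Two illustrations (section \ref{exa}) and a by-product, the result of Nikshych and Riepel in arbitrary characteristic (section \ref{app}), close the note.

We fix a finite group $G$ with identity $e$ and an algebraically closed field $k$, of characteristic zero except in section \ref{app}.
Vector spaces are finite dimensional, algebras are associative and unital, functors are $k$-linear and 2-cocycles are normalised.
The tensor structure of a tensor functor $F$ is written $J:F(U)\ot F(V)\to F(U\ot V)$.
Thus $F$ is braided when $F(c)J=Jc$, and $F$ takes an algebra with multiplication $\mu$ to an algebra with multiplication $F(\mu)J$.

\section{Drinfeld centres of finite groups and their autoequivalences}

An object of $\Z(G)$ is a vector space $V=\bigoplus_{g\in G}V_g$ with a linear $G$-action such that $f(V_g)=V_{fgf^{-1}}$.
Elements of $V_g$ are said to have {\em degree} $g$.
Morphisms are the equivariant linear maps preserving degrees.
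On a tensor product the degrees multiply and $G$ acts diagonally.
The braiding is
$$c(u\ot v)=f(v)\ot u,\qquad u\in U_f,\ v\in V\ .$$
In particular $c$ is the ordinary flip when $U$ is concentrated in degree $e$.
Such objects $U$ form the subcategory $\Rep(G)$.

We denote by $L$ the group algebra $k[G]$, with $L_g=kg$ and the conjugation action.
It is an algebra in $\Z(G)$.
We write $Aut_{br}(\Z(G))$ for the group of braided tensor autoequivalences up to tensor isomorphism, and $Aut^1_{br}(\Z(G))$ for the subgroup of soft ones.

\subsection{Autoequivalences defined by twisted group algebras}\label{tga}

Let $R=\bigoplus_{g\in G}R^g$ be an algebra with $R^fR^g\subset R^{fg}$ and $1\in R^e$.
We use upper indices to keep this decomposition apart from degrees.
For $V\in\Z(G)$ put
$$R\odot V=\bigoplus_{g\in G}R^g\ot V_g\ .$$
These vector spaces come with natural, associative and unital products
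\begin{equation}\label{prod}
\pi:(R\odot U)\ot(R\odot V)\to R\odot(U\ot V),\qquad (r\ot u)\cdot(s\ot v)=rs\ot(u\ot v)\ .
\end{equation}
In particular $R\odot V$ is a module over $R\odot k=R^e$.

For a 2-cocycle $\gamma\in Z^2(G,k^*)$ the {\em twisted group algebra} $k_\gamma[G]=\bigoplus_g kr_g$ has multiplication $r_fr_g=\gamma(f,g)r_{fg}$.
Scalars cancel under conjugation, so $r\mapsto r_f\,r\,r_f^{-1}$ is an action of $G$ by algebra automorphisms.
Given also $\phi\in Aut(G)$, we make $F_{\phi,\gamma}(V)=k_\gamma[G]\odot V$ an object of $\Z(G)$ by
\begin{equation}\label{act}
\deg(r_g\ot v)=\phi(g),\qquad \phi(f)(r_g\ot v)=r_fr_gr_f^{-1}\ot f(v),\qquad v\in V_g\ .
\end{equation}
The products \eqref{prod} are then isomorphisms in $\Z(G)$, so $F_{\phi,\gamma}$ is a tensor functor.
It is braided, since for $u\in U_f$ and $v\in V_g$
$$\pi c\big((r_f\ot u)\ot(r_g\ot v)\big)=(r_fr_gr_f^{-1})r_f\ot(f(v)\ot u)=r_fr_g\ot c(u\ot v)\ .$$

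\begin{prop}\label{inj}
The assignment $(\phi,\gamma)\mapsto F_{\phi,\gamma}$ induces an injective homomorphism
$$Out(G)\ltimes H^2(G,k^*)\ \to\ Aut_{br}(\Z(G))\ ,$$
where the group law on the left is $(\psi,\delta)(\phi,\gamma)=(\psi\phi,\phi^*(\delta)\gamma)$.
\end{prop}
\begin{proof}
Changing $\gamma$ by a coboundary only rescales the basis $r_g$, and so does not change the class of $F_{\phi,\gamma}$.
If $s_g$ is the basis of $k_\delta[G]$, then
$F_{\psi,\delta}F_{\phi,\gamma}(V)=\bigoplus_g s_{\phi(g)}\ot r_g\ot V_g$,
and the elements $s_{\phi(g)}\ot r_g$ multiply with the cocycle $\phi^*(\delta)\gamma$.
Hence $F_{\psi,\delta}F_{\phi,\gamma}\simeq F_{\psi\phi,\phi^*(\delta)\gamma}$.
As $F_{1,1}\simeq Id$, these functors are equivalences and we have a homomorphism from $Aut(G)\ltimes H^2(G,k^*)$.
We claim that its kernel is $Inn(G)\times\{1\}$.

If $\phi(g)=tgt^{-1}$, then $r_g\ot v\mapsto t(v)$ is a tensor isomorphism $F_{\phi,1}\to Id$.
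Conversely let $\theta:F_{\phi,\gamma}\to Id$ be a tensor isomorphism.
Its component at any algebra is an isomorphism of algebras.
At $L$ degrees force $\theta(r_g\ot g)=\lambda(g)\phi(g)$ with $\lambda(g)\in k^*$.
Multiplicativity reads $\gamma(f,g)\lambda(fg)=\lambda(f)\lambda(g)$, so $\gamma$ is a coboundary.

Next take the function algebra $A\in\Rep(G)$, with its basis of orthogonal idempotents $a_x$, $x\in G$, and the action $g(a_x)=a_{gx}$.
Then $F_{\phi,\gamma}(A)$ is the same algebra, with $\phi(g)$ acting as $g$ did.
So $\theta$ permutes the $a_x$, say $\theta(a_e)=a_t$.
Equivariance gives $\theta(a_g)=a_{\phi(g)t}$, while naturality for the endomorphism $a_x\mapsto a_{xg}$ of $A$ gives $\theta(a_g)=a_{tg}$.
Therefore $\phi(g)=tgt^{-1}$.
\end{proof}

\subsection{The twisted group algebra of an autoequivalence}\label{red}

Let $H$ be the algebra in $\Z(G)$ with basis $[x,g]$, $x,g\in G$, and
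$$[x,f][y,g]=\delta_{x,y}[x,fg],\qquad h([x,g])=[hx,g],\qquad \deg[x,g]=xgx^{-1}\ .$$
It is the direct sum of the subobjects $H^g=\bigoplus_x k[x,g]$, and $H^fH^g\subset H^{fg}$.
The subalgebra $H^e$ is the function algebra $A$, with $a_x=[x,e]$, and it is central in $H$.

We give $H\odot V=\bigoplus_g H^g\ot V_g$ the degrees and the action of the {\em first} factors only.
As an object of $\Z(G)$ it is thus a direct sum of copies of the $H^g$, and the products \eqref{prod} are morphisms.
Define
$$\rho_V:V\to H\odot V,\qquad \rho_V(v)=\sum_{x\in G}[x,x^{-1}gx]\ot x^{-1}(v),\qquad v\in V_g\ .$$

\begin{lem}\label{rho}
The maps $\rho_V$ are morphisms in $\Z(G)$, natural in $V$, and $\rho_{U\ot V}=\pi(\rho_U\ot\rho_V)$.
The morphism $\pi(1\ot\rho_V):A\ot V\to H\odot V$ is invertible.
\end{lem}
\begin{proof}
Every term of $\rho_V(v)$ has degree $g$, and the substitution $x\mapsto hx$ gives equivariance.
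Naturality is clear.
For $u\in U_f$ and $v\in V_g$ only terms with equal $x$ survive in the product:
$$\rho_U(u)\cdot\rho_V(v)=\sum_x[x,x^{-1}fgx]\ot\big(x^{-1}(u)\ot x^{-1}(v)\big)=\rho_{U\ot V}(u\ot v)\ .$$
Finally $\pi(1\ot\rho_V)$ sends $a_x\ot v$ to $[x,x^{-1}gx]\ot x^{-1}(v)$, and its inverse is $[x,g]\ot w\mapsto a_x\ot x(w)$.
\end{proof}

\begin{prop}\label{sur}
Let $F$ be a braided tensor autoequivalence of $\Z(G)$ with $F(A)$ concentrated in degree $e$.
Then $F$ is tensor isomorphic to some $F_{\phi,\gamma}$.
\end{prop}
\begin{proof}
{\em Applying $F$.}
The algebra $F(H)=\bigoplus_gF(H^g)$ satisfies $F(H^f)F(H^g)\subset F(H^{fg})$.
For $v\in V_g$ let $i_v:H^g\to H\odot V$ be the morphism $z\mapsto z\ot v$.
Since $F$ is linear, $z\ot v\mapsto F(i_v)(z)$ identifies $F(H)\odot V$ with $F(H\odot V)$, naturally in $V$.
We have $\pi(i_u\ot i_v)=i_{u\ot v}\mu$, where $\mu$ is the multiplication of $H$.
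So, by naturality of $J$, this identification turns $F(\pi)J$ into the product \eqref{prod} for $F(H)$.
Lemma \ref{rho} now shows that $\sigma=F(\rho_V):F(V)\to F(H)\odot V$ satisfies $\sigma(J(u\ot v))=\sigma(u)\cdot\sigma(v)$, and that
\begin{equation}\label{free}
F(A)\ot F(V)\to F(H)\odot V,\qquad b\ot v\mapsto b\cdot\sigma(v)
\end{equation}
is an isomorphism of left $F(A)$-modules.

{\em Reducing modulo a maximal ideal.}
Centrality of $A$ says that $\mu=\mu c$ on $A\ot H$.
As $F$ is braided, the same identity holds on $F(A)\ot F(H)$, where $c$ is again the flip by hypothesis.
So $F(A)$ is central in $F(H)$.
Being a non-zero finite dimensional commutative algebra, it has an ideal $\m$ with $F(A)/\m=k$.
Form the algebra
$$R=F(H)/\m F(H)=\bigoplus_gR^g,\qquad R^g=F(H^g)/\m F(H^g),\qquad R^e=k\ .$$
Since $\m$ lies in degree $e$, each $R^g$ inherits the grading by degrees, and degrees multiply in $R$.
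Modulo $\m$ the isomorphism \eqref{free} becomes a natural, degree preserving linear bijection
\begin{equation}\label{eta}
\eta:F(V)\to R\odot V\qquad\mbox{with}\qquad \eta J=\pi(\eta\ot\eta)\ .
\end{equation}
It respects units, because $\rho_k$ is the unit of $H$.

{\em Recognising $R$.}
By \eqref{eta} the products $\pi$ for $R$ are bijective.
For $U=V=L$ this product is the direct sum, over all $f,g\in G$, of the multiplications $R^f\ot R^g\to R^{fg}$, so each of these is bijective.
The case $f=g^{-1}$ gives $\dim R^g=1$.
Choosing basis vectors $r_g\in R^g$ with $r_e=1$ we get $R=k_\gamma[G]$ for a 2-cocycle $\gamma$.
The line $R^g$ has a single degree $\phi(g)$, and $\phi:G\to G$ is a homomorphism because degrees multiply.
Take $W$ with $F(W)\simeq L$.
Every degree occurs in $F(W)$, hence in $R\odot W$, so $\phi$ is onto and is an automorphism.
Thus $R\odot V=F_{\phi,\gamma}(V)$, and it only remains to see that $\eta$ is equivariant.

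{\em Recovering the action.}
Both $F$ and $F_{\phi,\gamma}$ are braided, so \eqref{eta} and the naturality of $\eta$ with respect to $c:W\ot V\to V\ot W$ give $(\eta\ot\eta)c=c(\eta\ot\eta)$ on $F(W)\ot F(V)$.
Given $h\in G$, evaluate this on $w\ot v$ with $0\neq w\in F(W)_h$:
$$\eta(h(v))\ot\eta(w)=h(\eta(v))\ot\eta(w)\ .$$
Hence $\eta(h(v))=h(\eta(v))$.
\end{proof}

\subsection{Soft autoequivalences}\label{soft}

A {\em double class function} is a $k$-valued function on the commuting pairs of elements of $G$ which is invariant under simultaneous conjugation.
An example is the {\em character} of $V\in\Z(G)$,
$$\chi_V(f,g)=tr(f:V_g\to V_g)\ .$$
As $g$ runs through representatives of the conjugacy classes, $V\mapsto(V_g)_g$ is a linear equivalence of $\Z(G)$ with $\prod_g\Rep(C_G(g))$, the inverse being induction from the centralisers (cf.\ \cite{dpr}).
In the same way $\chi\mapsto(\chi(-,g))_g$ identifies double class functions with families of class functions on the groups $C_G(g)$.
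So ordinary character theory shows that $\Z(G)$ is semi-simple, that its objects are determined by their characters, and that the characters span the double class functions.

In view of the natural decomposition $V\simeq\bigoplus_S Hom(S,V)\ot S$ over simple objects, a linear functor $F$ is isomorphic to the identity as soon as $F(S)\simeq S$ for every simple $S$.
Hence $F$ is soft exactly when $\chi_{F(V)}=\chi_V$ for all $V$.

We can now prove \cite[Theorem 2.12]{da}.
The concluding comparison of characters is the one made there.

\begin{thm}[Davydov]\label{main}
The assignment $(\phi,\gamma)\mapsto F_{\phi,\gamma}$ identifies $Aut^1_{br}(\Z(G))$ with the subgroup of those $(\phi,\gamma)\in Out(G)\ltimes H^2(G,k^*)$ for which
\begin{equation}\label{cond}
\chi(\phi(f),\phi(g))=\frac{\gamma(f,g)}{\gamma(g,f)}\,\chi(f,g)
\end{equation}
holds for every double class function $\chi$ and all commuting $f,g\in G$.
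\end{thm}
\begin{proof}
If $F$ is soft then the object $F(A)\simeq A$ is concentrated in degree $e$.
By propositions \ref{sur} and \ref{inj}, $F\simeq F_{\phi,\gamma}$ for a unique $(\phi,\gamma)\in Out(G)\ltimes H^2(G,k^*)$.

Now let $(\phi,\gamma)$ be arbitrary.
For commuting $f,g$ we have $r_fr_gr_f^{-1}=\frac{\gamma(f,g)}{\gamma(g,f)}r_g$, so by \eqref{act}
$$\chi_{F_{\phi,\gamma}(V)}(\phi(f),\phi(g))=\frac{\gamma(f,g)}{\gamma(g,f)}\,\chi_V(f,g)\ .$$
Therefore $F_{\phi,\gamma}$ is soft precisely when \eqref{cond} holds for all characters, or equivalently for all double class functions.
\end{proof}

The Bogomolov multiplier $B(G)\subset H^2(G,k^*)$ consists of the classes with $\gamma(f,g)=\gamma(g,f)$ whenever $fg=gf$.

\begin{cor}[{\cite[Remark 2.10]{da2}}]\label{split}
$Aut^1_{br}(\Z(G))\simeq Out_{2-cl}(G)\ltimes B(G)$.
\end{cor}
\begin{proof}
For $\chi=1$ condition \eqref{cond} says that $\gamma\in B(G)$.
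Granted this, it says that $\phi$ fixes all double class functions, that is, all conjugacy classes of commuting pairs.
\end{proof}

\begin{remark}
The parametrisation in \cite{da} uses inverse images along $\phi$, and the two arguments of a character are written there in the opposite order.
These conventions do not affect the statement: by corollary \ref{split} the set of solutions of \eqref{cond} is stable under inverting $\phi$ or $\gamma$ separately.
For arbitrary $f,g$ the scalar in \eqref{act} is $\gamma(f,g)/\gamma(fgf^{-1},f)$, which agrees with the factor written in \cite{da} on commuting pairs.
\end{remark}

\section{Examples}\label{exa}

The first example explains the role of the ideal $\m$ in proposition \ref{sur}, and the second the role of the hypothesis on $F(A)$.

\begin{example}
Let $F=Id$.
The maximal ideals of $A$ correspond to the elements $x\in G$.
The quotient $R$ at $x$ has the basis $r_g=[x,g]$, so $\gamma=1$ and $\phi(g)=xgx^{-1}$.
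Thus the possible choices of $\m$ yield exactly the inner automorphisms.
\end{example}

\begin{example}
Let $G=\{e,t\}$.
Then $H$ is generated by the commuting involutions $p=[e,e]-[t,e]\in A$ and $q=[e,t]+[t,t]$.
Let $F$ be the electric--magnetic duality, the well-known braided autoequivalence exchanging the simple objects $kp$ and $kq$.
The braiding on $F(kp)\ot F(kq)$ is minus the flip, so the corresponding generators of $F(H)$ anticommute.
Hence $F(H)$ is the algebra of $2\times2$ matrices, and $F(A)$ is commutative but no longer central.
\end{example}

\section{An application}\label{app}

Semi-simplicity was not used before section \ref{soft}.
So the argument also proves \cite[Corollary 6.9]{nr}, with no restriction on the characteristic.

\begin{cor}
Over any algebraically closed field $k$, the stabiliser of the subcategory $\Rep(G)$ in $Aut_{br}(\Z(G))$ is $Out(G)\ltimes H^2(G,k^*)$.
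\end{cor}
\begin{proof}
Every $F_{\phi,\gamma}$ preserves $\Rep(G)$, and $A$ belongs to $\Rep(G)$.
Apply propositions \ref{inj} and \ref{sur}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} C.-G. Bontea, D. Nikshych, On the Brauer--Picard group of a finite symmetric tensor category, J. Algebra 440 (2015); arXiv:1408.6445.

\bibitem{da} A. Davydov, Bogomolov multiplier, double class-preserving automorphisms and modular invariants for orbifolds, J. Math. Phys. 55 (2014); arXiv:1312.7466.

\bibitem{da2} A. Davydov, Unphysical diagonal modular invariants, J. Algebra 446 (2016); arXiv:1412.8505.

\bibitem{dn} A. Davydov, D. Nikshych, The Picard crossed module of a braided tensor category, Algebra Number Theory 7 (2013), 1365--1403.

\bibitem{dm} P. Deligne, J. S. Milne, Tannakian categories, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 101--228.

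\bibitem{dpr} R. Dijkgraaf, V. Pasquier, P. Roche, Quasi Hopf algebras, group cohomology and orbifold models, Nuclear Phys. B Proc. Suppl. 18B (1990), 60--72.

\bibitem{dgno} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, On braided fusion categories I, Selecta Math. 16 (2010), 1--119; arXiv:0906.0620.

\bibitem{eno} P. Etingof, D. Nikshych, V. Ostrik, Fusion categories and homotopy theory, Quantum Topol. 1 (2010), 209--273.

\bibitem{gr} J. Greenough, Monoidal 2-structure of bimodule categories, J. Algebra 324 (2010), 1818--1859.

\bibitem{lp} S. Lentner, J. Priel, A decomposition of the Brauer--Picard group of the representation category of a finite group, arXiv:1506.07832.

\bibitem{mn} I. Marshall, D. Nikshych, On the Brauer--Picard groups of fusion categories, Math. Z. 288 (2018); arXiv:1603.04318.

\bibitem{nr} D. Nikshych, B. Riepel, Categorical Lagrangian Grassmannians and Brauer--Picard groups of pointed fusion categories, J. Algebra 411 (2014); arXiv:1309.5026.

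\bibitem{sch} P. Schauenburg, Hopf bi-Galois extensions, Comm. Algebra 24 (1996), 3797--3825.

\bibitem{ul} K.-H. Ulbrich, Fibre functors of finite dimensional comodules, Manuscripta Math. 65 (1989), 39--46.

\end{thebibliography}
\end{document}
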